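\documentclass{article}
\usepackage{amsmath,amssymb,booktabs}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\re}{\operatorname{Re}}
\newenvironment{pf}{\par\noindent\textbf{Proof.}}{\hfill$\Box$\par\medskip}

\title{Vertex-Transitive Triangulations:\\ New Examples with Few Vertices\\ and the Rate of Growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent
The systematic search for vertex-transitive triangulated manifolds goes back to K\"uhnel and Lassmann \cite{KL85}, who studied neighborly $3$-manifolds with cyclic or dihedral symmetry. K\"ohler and Lutz \cite{KL} treated all dimensions and found $525$ vertex-transitive combinatorial manifolds with at most $15$ vertices. Their census covers every automorphism group apart from eleven regular actions: $\Z_{14}$ and $D_7$ in dimensions $5\le d\le7$, and $\Z_{15}$ in dimensions $4\le d\le 8$.

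Related work concerns centrally symmetric triangulations (Lutz \cite{Lu}), cyclic $3$-manifolds with up to $22$ vertices (Spreer \cite{Sp}), and $27$-vertex manifolds like the octonionic projective plane (Gaifullin \cite{Ga}). We know of no stated improvement of the bound $525$, and of no determination of how fast the census grows. The large families of spheres due to Kalai \cite{Ka} and to Nevo, Santos, and Wilson \cite{NSW} are built without a transitive symmetry.

In this paper, we raise the bound from $525$ to $606$, with examples that can be verified by hand, and we complete the census in dimension~$8$. We then determine its rate of growth. For every large $n$, including primes, the logarithm of the number of vertex-transitive combinatorial manifolds with $n$ vertices equals $\varphi^n$ up to a polynomial factor, where $\varphi=(1+\sqrt5)/2$.

\section{The Construction}

Manifolds are closed, connected, and of dimension $d\ge2$. We count them up to combinatorial equivalence and identify simplices with their vertex sets. All our examples come from one standard operation, a relative of stellar exchange (cf.\ \cite{Li}).

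\begin{lem}\label{ins}
Let $\tau_1,\dots,\tau_r$ be distinct minimal non-faces of a combinatorial $d$-manifold $K$. Let $A_1,\dots,A_r$ be combinatorial balls without interior vertices such that the joins $\partial\tau_i*A_i$ are $d$-dimensional subcomplexes of $K$, no two with a common facet. Replacing each $\partial\tau_i*A_i$ by $\tau_i*\partial A_i$ gives a PL homeomorphic combinatorial manifold on the same vertices. Every face that is lost contains an interior face of some $A_i$.
\end{lem}
\begin{pf}
Both joins are $d$-balls with boundary $\partial\tau_i*\partial A_i$. The interior faces of the first contain an interior face of $A_i$. Those of the second contain $\tau_i$, so they are not in $K$ and differ from all the other $\tau_j$. The balls can therefore be exchanged one after another.
\end{pf}

If $A$ is a simplex and $H=\tau\cup A$, this is the \emph{bistellar flip} $(H,\tau)$. It removes the facets $H-y$ with $y\in\tau$ and creates those with $y\in H\setminus\tau$. To retain symmetry, we proceed in three steps.

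\medskip\noindent
\emph{Step 1: Fix $K$, a vertex-transitive group $G$ of automorphisms, and a minimal non-face $\tau$.}

A \emph{cell} is a simplex $\sigma$ for which $\partial\tau*\sigma$ is a $d$-dimensional subcomplex of $K$. Its \emph{labels} are the $G$-orbits of the facets of this join.

\medskip\noindent
\emph{Step 2: Compose an admissible ball $A$ from cells.}

\emph{Admissible} means that $A$ has no interior vertex and is invariant under the stabilizer $G_\tau$, that the facets of $\partial\tau*A$ have trivial stabilizers, and that two of these facets are $G$-equivalent only if they are $G_\tau$-equivalent. For trivial $G_\tau$, the last condition says that no label is repeated.

\medskip\noindent
\emph{Step 3: Insert all images of $\tau$.}

If $\partial\tau*A$ shares a facet with its image under $g\in G$, then $g\in G_\tau$ by admissibility. So Lemma~\ref{ins} applies to the images of $\partial\tau*A$, which we call \emph{regions}. It yields a $G$-invariant manifold $K(A)$ in which $\tau$ has link $\partial A$.

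\section{Results}

\begin{thm}\label{small}
The number of vertex-transitive combinatorial manifolds with at most $15$ vertices is at least $606$. More precisely, there are the following $81$ examples besides the $525$ of {\rm\cite{KL}}.
\begin{center}\rm
\begin{tabular}{cclcr}\toprule
$d$&$n$&Manifold&Full automorphism group&Number\\\midrule
4&15&$S^3$-bundle over $S^1$&$\Z_{15}$&8\\
5&15&$S^4$-bundle over $S^1$&$\Z_{15}$&3\\
5&15&$S^5$&$\Z_{15}$&18\\
6&14&$S^6$&$D_7$&38\\
7&14&$S^7$&$\Z_{14}$&14\\\bottomrule
\end{tabular}
\end{center}
\end{thm}

Thus four of the eleven open actions do occur as full automorphism groups. A fifth does not.

\begin{prop}
No combinatorial $8$-manifold with $15$ vertices is invariant under a $15$-cycle. Hence exactly $26$ combinatorial $8$-manifolds with at most $15$ vertices are vertex-transitive.
\end{prop}
\begin{pf}
By Brehm and K\"uhnel \cite{BK}, an $8$-manifold with $15$ vertices is a sphere or has the homology of ${\mathbb H}{\bf P}^2$. An automorphism of odd order acts trivially on its rational homology and so has Lefschetz number $2$ or $3$. It thus preserves a non-empty face, which a $15$-cycle cannot do. (The non-spherical case was excluded by Brehm with a different argument; see \cite{KL}.) The $26$ examples are those of \cite[Table~2]{KL}.
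\end{pf}

Let $v(n)$ be the number of vertex-transitive combinatorial manifolds with exactly $n$ vertices, summed over all dimensions. Let $s(n)$ count those that are combinatorial spheres invariant under an $n$-cycle.

\begin{thm}\label{growth}
There is a constant $C$ such that, for all sufficiently large $n$,
$$\frac{\varphi^n}{n^{C}}\ \le\ \log s(n)\ \le\ \log v(n)\ \le\ C\,\frac{\varphi^n\log n}{n^{3/2}}.$$
For even $n$ we have $\log s(n)=\Omega(\varphi^n/n^5)$. In particular,
$$\log\log v(n)=n\log\varphi-\Theta(\log n).$$
\end{thm}

The same estimates follow for manifolds with at most $n$ vertices. We do not determine the exact power of $n$, nor the exact number of examples for $n\le15$. The two theorems are proved in Sections~\ref{sec:small} and~\ref{sec:growth}.

\section{Examples with 14 and 15 Vertices}\label{sec:small}

The balls used here are listed in Section~\ref{sec:tables}. We show that they give pairwise inequivalent manifolds with the automorphism groups stated in Theorem~\ref{small}. These actions are among the eleven omitted in \cite{KL}, so the theorem follows.

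A \emph{domino} is a pair of cyclically consecutive vertices. By Gale's evenness condition, the facets of the cyclic polytope $C_{2k}(m)$ are the unions of $k$ disjoint dominoes in $\Z_m$.

\paragraph{Spheres of dimensions 5 and 7.}
Let $(p,m,k)$ be $(3,5,1)$ or $(2,7,2)$. Let $K$ be the join of $p$ copies of $\partial C_{2k}(m)$ on the \emph{blocks} $\{j\}\times\Z_m$, $j\in\Z_p$. The cyclic group $G=\Z_p\times\Z_m$ acts regularly on the vertices. It also acts regularly on the minimal non-faces, which are the translates of $\{0,2,\dots,2k\}$ in the blocks. In block $0$ we take
$$\tau=\{-1,1\},\ \sigma=\{0\}\quad(m=5),\qquad \tau=\{0,2,4\},\ \sigma=\{1,3\}\quad(m=7).$$
The join of $\sigma$ with any tetrahedron of the $3$-sphere on the other blocks is a cell.

For $m=5$, write $(x,y,z)$ for the facet with edges $\{x,x+1\}$, $\{y,y+1\}$, $\{z,z+1\}$ in the three blocks. Its orbit is given by the cyclic word $(y-x,z-y,x-z)$. The orbits of full length are
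$$a=014,\ \ b=041,\ \ c=023,\ \ d=032,\ \ e=113,\ \ f=221,\ \ g=334,\ \ h=442.$$
The tetrahedron $yz$ is labeled by the orbits of $(0,y,z)$ and $(4,y,z)$.

For $m=7$, the facets of a block are $\alpha_y=y+\{0,1,2,3\}$ and $\beta_y=y+\{0,1,3,4\}$, and $\partial\tau*\sigma$ consists of $\alpha_0,\alpha_1,\beta_0$. The orbits of full length are $a_\delta$ and $b_\delta$, formed by the pairs $\alpha_y,\alpha_z$ and $\beta_y,\beta_z$ with $y-z=\pm\delta\ne0$, and $c_\delta$, formed by the pairs $\alpha_y,\beta_z$ with $y-z=\delta$.

Each entry $B$ of Table~\ref{t:join} has at most four tetrahedra. Each tetrahedron after the first is attached to its predecessor along a triangle and has a new vertex, and no label is repeated. So $\sigma*B$ is an admissible ball. Put $K_B=K(\sigma*B)$.

The link of an inserted non-face has at most $8$ vertices. Every face of $K$ with $k+1$ vertices has at least $9$ vertices in its link. It keeps them in $K_B$, because interior faces of $\sigma*B$ have at least $k+3$ vertices. Hence an isomorphism $\psi:K_B\to K_{B'}$ permutes the minimal non-faces of $K$. It is therefore an automorphism of $K$, of the form
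$$\psi(j,x)=(\pi(j),\varepsilon_jx+t_j),\qquad\varepsilon_j=\pm1.$$

The complex $B$ is the part of the link of $\tau$ outside block $0$. It has fewer than $m$ tetrahedra, so no non-zero translation of the other blocks preserves it. The only elements of $\Z_m^{\,p}$ that preserve $K_B$ are thus the diagonal ones. Consequently $\psi$ normalizes the diagonal, and all $\varepsilon_j$ agree.

Let $R$ be generated by $x\mapsto-x$ and $j\mapsto-j$ if $m=5$, and by $x\mapsto4-x$ if $m=7$. This group normalizes $G$ and fixes $\tau$ and $\sigma$. After composing $\psi$ with elements of $G$ and $R$, we have $\psi(j,x)=(j,x+t_j)$ with $t_0=0$. Its commutator with the shift $j\mapsto j+1$ preserves $K_B$, so $u=t_{j+1}-t_j$ is independent of $j$. Then $pu=0$ in $\Z_m$, and $\psi$ is the identity. Thus every isomorphism comes, up to $G$, from an element of $R$ that maps $B$ to $B'$.

The group $R$ acts by $yz\mapsto zy$ and $yz\mapsto(4-y)(4-z)$, respectively by $\alpha_y\mapsto\alpha_{1-y}$, $\beta_y\mapsto\beta_{-y}$. No non-trivial element maps a listed ball to a listed ball. This gives $18+14$ spheres with full automorphism group $G$.

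\paragraph{Spheres of dimension 6.}
Let $K$ be the boundary of the cross-polytope with antipodal vertices $x_i,y_i$, $i\in\Z_7$. Let $G=D_7$ be generated by the index shift and by $\iota:x_i\leftrightarrow y_{-i}$. The non-face $\tau=\{x_0,y_0\}$ has stabilizer $\langle\iota\rangle$.

We encode facets and cells by the indices of their $x$-vertices. A cell is then a set $S\subseteq\{1,\dots,6\}$, with associated facets $S$ and $S\cup\{0\}$, and $\iota S=\{1,\dots,6\}\setminus(-S)$. The nine orbits of full length correspond to the translation classes of sets with one, two, or three elements. We write $a$ for singletons, $b,c,d$ for pairs at distance $1,2,3$, and $p,q,r,s,t$ for triples with cyclic gaps $115,223,331,124,142$.

Table~\ref{t:cross} gives, for each pair $\{S,\iota S\}$ that we use, one label for every $\iota$-orbit of associated facets. An entry of the table stands for the complex $A$ formed by the listed cells, each followed by its image under $\iota$ if that is different. In this order, every cell after the first is attached either along one ridge, with a new opposite vertex, or along two ridges, with the opposite vertices spanning a new edge. So $A$ is a shellable ball whose interior faces have at least four vertices. No label is repeated, so $A$ is admissible.

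By \cite{KL}, a vertex-transitive $6$-manifold with $14$ vertices and more than $14$ automorphisms is either $K$ or one of two spheres with $42$ automorphisms. Since $K(A)$ has a complete graph, its automorphism group has order $14$ or $42$, and so has a unique subgroup of order $7$. Up to $G$, an isomorphism $K(A')\to K(A)$ thus has the form
$$x_i\mapsto x_{\lambda i},\qquad y_i\mapsto y_{\lambda i+u}.$$

Suppose that $u\neq0$. No face of $K(A')$ contains two inserted edges. Hence none of the sets
$$F=\{x_i,x_j,y_{i+u},y_{j+u}\},\qquad j-i\ne0,\pm u,$$
is a face of $K(A)$. These sets are faces of $K$ and form two $\Z_7$-orbits. Each of them must be interior to a region, and this region is unique. The reflection $x_l\leftrightarrow y_{i+j+u-l}$ preserves $F$ and therefore the region. So a translate of $F$ is an $\iota$-invariant interior face of $A$, and two of the four cells around it are $\iota$-invariant. In our list these can only be $123,236$ or $123,135$. The corresponding faces $\{x_2,x_3,y_4,y_5\}$ and $\{x_1,x_3,y_4,y_6\}$ belong to $u=2$ and $u=3$. For a given $u$, at most one of the two orbits is therefore lost, a contradiction.

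So $u=0$. As $A$ is the smaller side of $\partial A$ in the $5$-sphere of all cells, we get $\lambda A'=A$. Multiplication by $3$ permutes the $\iota$-invariant cells in the cycles
$$(135,123,236,246,456,145)\quad\mbox{and}\quad(124,356).$$
In the first six rows of the list, the invariant cells of $A$ form one of the sets $\{123\}$, $\{123,236\}$, $\{135,123,236\}$, which forces $\lambda=1$. In the last two rows, $124$ is the only invariant cell, so $\lambda\in\{1,2,4\}$. These multipliers permute $12,24,14$ cyclically, and $A$ contains just $12$ or just $12,24$ of these three cells. Again $\lambda=1$. This gives $38$ spheres with full automorphism group $D_7$.

As a check, the more symmetric choices $124$ and $124,12,24,14$ give spheres with $156$ and $240$ facets. These are the two spheres with $42$ automorphisms in \cite{KL}.

\paragraph{Sphere bundles.}
Describe a simplex in $\Z$, up to translation, by the word of its consecutive differences. For $d=4,5$, the words with one letter $2$ and $d-1$ letters $1$ triangulate $S^{d-1}\times{\mathbb R}$. Modulo $15$ they give a combinatorial $S^{d-1}$-bundle over $S^1$ \cite{Ku,KL96}. We take $G=\Z_{15}$. Distinct words with sum at most $7$ describe distinct orbits of full length.

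For $\tau=\{0,\ell\}$ and a cell $\sigma$ between $0$ and $\ell$, we record the word of $\tau\cup\sigma$. The two labels arise by deleting its first or its last letter. The new facets arise by adding two adjacent letters, where a word obtained from two cells cancels. In Table~\ref{t:tube} we first insert $\{0,6\}$ (for $d=4$ only) and then $\{0,7\}$. Each ball consists of one cell or two adjacent cells, with distinct labels that are present at that stage. It is thus admissible.

The insertions lift to the universal cover. Its graph joins the integers at distance at most $L$, where $L\in\{6,7\}$. In this graph the edges of length $1$ are those with the most common neighbors. Every isomorphism between our manifolds therefore lifts to a map $x\mapsto\pm x+t$. The balls can be read off in turn from the links of $\{0,7\}$ and $\{0,6\}$ by undoing the insertions. The entries of the table are distinct, and reversing all words of an entry never gives an entry. We obtain $8+3$ manifolds with full automorphism group $\Z_{15}$. This proves Theorem~\ref{small}.\hfill$\Box$

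\section{The Rate of Growth}\label{sec:growth}

Throughout, $n$ is large and $\kappa=(5-\sqrt5)/10=0.276\ldots$. By Stirling's formula,
\begin{equation}\label{stir}
\binom{N-j}{j}=O\Big(\frac{\varphi^N}{\sqrt N}\Big),\quad\mbox{with this order attained for } j=\kappa N+O(\sqrt N).
\end{equation}
For lower bounds it suffices to count labeled spheres, since the factor $n!$ is negligible. Theorem~\ref{growth} is the combination of Propositions~\ref{upper}, \ref{even}, and~\ref{odd}.

\begin{prop}\label{upper}
$\log v(n)=O(\varphi^nn^{-3/2}\log n)$.
\end{prop}
\begin{pf}
Let $M$ be a vertex-transitive $d$-manifold with $n$ vertices and $f$ facets. If $d<n/20$, then $f\le\binom n{d+1}=O(1.3^n)$. Otherwise we use Stanley's upper bound theorem \cite{St}, by which a vertex-link has at most
$$\binom{n-\lceil d/2\rceil}{\lfloor d/2\rfloor}+\binom{n-1-\lfloor d/2\rfloor}{\lceil d/2\rceil-1}$$
facets. Then $f$ is at most $n/(d+1)\le20$ times this number. In both cases $f=O(\varphi^n/\sqrt n)$.

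Choose $n$ automorphisms that generate a transitive group $G$. An element of $G$ fixes one vertex on average, so a proportion of at most $10/n$ of the elements fix more than $n/10$ vertices. The others have at most $0.55n$ cycles. By Burnside's lemma, the number of orbits of facets is
$$r\le10f/n+2^{0.55n}=O(\varphi^nn^{-3/2}).$$
The dual graph of $M$ is connected, so it contains a tree of $r$ orbit representatives. A walk of at most $2r$ steps covers this tree, and each step exchanges one vertex. The generators and the walk determine $M$. For given $r$ there are at most $(n!)^n2^nn^{4r}$ choices.
\end{pf}

For even $n$ we use down-sets of domino configurations, as in Kalai's squeezed spheres \cite{Ka}. Their translates are kept apart by the cycle lemma of Dvoretzky and Motzkin \cite{DM}, in the following form. Call $t$ a \emph{root} of an $r$-set $T\subseteq\Z_m$ if $T=t+\{0=t_0<t_1<\dots<t_{r-1}\}$ with $t_j<jm/r$ for $j\ge1$. There is at most one root: a second root $t+t_j$ would give $m-t_j<(r-j)m/r$, contradicting $t_j<jm/r$.

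\begin{prop}\label{even}
For even $n$, $\log s(n)=\Omega(\varphi^n/n^5)$.
\end{prop}
\begin{pf}
Put $m=n/2$, $k=\lfloor\kappa m\rfloor$, and $\mu=m/(k+1)>3$. For $x\in\Z_m$, denote the vertices $2x$ and $2x+1$ of $\Z_n$ by $x$ and $x'$. Let $K$ be the join of two copies of $\partial C_{2k}(m)$, on the even and on the odd vertices. It is $\Z_n$-invariant.

Let $Q$ be the set of integer sequences $a=(a_1,\dots,a_k)$ with
$$a_1=1,\qquad a_{i-1}+2\le a_i<(i-1)\mu\quad(2\le i\le k),$$
ordered componentwise. Put $D(a)=\bigcup_i\{a_i,a_i+1\}\subseteq\{1,\dots,m-2\}$. For $e=(a,b)\in Q^2$ define
\begin{align*}
H_e&=\{0\}\cup D(a)\cup D(b)',\\
\tau_e&=\{0\}\cup\{a_i+1:1\le i\le k\}\cup\{(b_i+1)':b_i>2i-1\}.
\end{align*}
We prove three claims, in which $t$ ranges over $\Z_n$.

\smallskip\noindent
\emph{(a) The set $\tau_e$ is not a face of $K$. If $\tau_e\subseteq H_{\tilde e}+t$, then $t=0$ and $\tilde e\ge e$.}

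The even part $T$ of $\tau_e$ has $k+1$ pairwise non-consecutive elements, so $k$ dominoes cannot cover it. Hence $\tau_e\notin K$ and $t$ is even. Moreover, $T$ consists of the translate of $0$ and one element of each translated domino of $\tilde a$. Since $a_i+1<i\mu$ throughout $Q$, both $0$ and $t/2$ are roots of $T$. So $t=0$ and $a_i\le\tilde a_i$. The indices with $b_i>2i-1$ form a final segment. For such $i$, the elements $b_i+1,\dots,b_k+1$ lie in different dominoes of $\tilde b$, whence $b_i\le\tilde b_i$. For the other $i$ this is trivial.

\smallskip\noindent
\emph{(b) A facet $F$ of $K$ lies in at most one of the sets $H_e+t$.}

The facets of $K$ in $H_e$ are $H_e-y$, where $y=0$ or $y=a_i+1$ with $a_i=2i-1$. The left ends of their even dominoes have root $1$ or $0$, and those of their odd dominoes have root $1'$. In $\Z_n$, the pair of roots is $\{2,3\}$ or $\{0,3\}$. Thus $F$ determines $t$, and we may assume $t=0$. If $0\notin F$, then $F=H_e-0$. Otherwise $H_e-0$ is the second facet of $K$ on the ridge $F-0$. So $F$ also determines $e$.

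\smallskip\noindent
\emph{(c) For every other $y\in\tau_e$ there are $e^-<e$ and $z\notin\tau_{e^-}$ with $H_e-y=H_{e^-}-z$. This set lies in no third set $H_{\tilde e}+t$.}

Here $y$ is the right end of a domino outside the first run of consecutive dominoes of its part. Shift this domino and its predecessors in the same run one step to the left. This gives $e^-\in Q^2$. The new vertex $z$ is a left end, so $z\notin\tau_{e^-}$. If $H_e-y\subseteq H_{\tilde e}+t$, then (a), applied to $\tau_{e^-}$, gives $t=0$. The ridge $H_e-y-0$ lies in just two facets of $K$, so $\tilde e\in\{e,e^-\}$.

\smallskip
Now let $I\subseteq Q^2$ be a down-set. Run through $I$ in a linear extension of the order, and for each $e$ perform the $n$ flips $(H_e+t,\tau_e+t)$. By (a), $\tau_e+t$ is still a non-face at its turn. By (b) and (c), each facet to be removed is a facet of $K$ or was created earlier, and no other flip removes it. All flips are thus legal.

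Modulo $2$, the resulting sphere is $K+\sum_{e\in I,\,t}\partial(H_e+t)$, so it is $\Z_n$-invariant. Different down-sets give different spheres: if $e$ is maximal in their symmetric difference, then by (a) a facet of $\partial H_e$ containing $\tau_e$ lies in exactly one of the two.

Finally, put $q=\lfloor(k-2)(\mu-2)\rfloor=m-2k+O(1)$. Any $k-2$ non-negative integers with sum $q$ have a cyclic shift $g_1,\dots,g_{k-2}$ with $g_1+\dots+g_j\le j(\mu-2)$ for all $j$. Setting $a_1=1$ and $a_{j+2}=3+2j+g_1+\dots+g_j$ for $j\ge0$ gives an element of $Q$, as $\mu>3$. By (\ref{stir}),
$$|Q|\ge\frac1k\binom{q+k-3}{k-3}=\Omega(\varphi^m/m^{3/2}).$$
The coordinate sum takes at most $n^2$ values on $Q^2$. So $Q^2$ has an antichain of size $\Omega(\varphi^n/n^5)$, and its subsets generate distinct down-sets.
\end{pf}

For prime $n$ no invariant join is available. For all odd $n$ we use instead the polytope
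$$P=\operatorname{conv}\{(z,z^2,\dots,z^{k-1},z^{k+1}):z\in U\}\subset{\mathbb C}^k,$$
where $U=\langle\omega\rangle$, $\omega=e^{2\pi i/n}$, $k\ge3$, and $2k+2<n$. We identify its vertices with $U$ and describe its faces by trigonometric polynomials, as Barvinok and Novik \cite{BN} do for another curve.

The affine functions on $P$ form the space $V$ of real trigonometric polynomials $f=\sum_{|j|\le k+1}c_jz^j$ with $c_k=0$. Proper faces are the zero sets in $U$ of the non-zero $f\in V$ that are non-negative on $U$. They have at most $2k+2$ vertices.

For a multiset $S$ on the unit circle, let $\Sigma(S)$ be the sum of its elements. If $|S|=2r$, there is a real trigonometric polynomial $f_S$ of degree $r$ with zeros $S$, and its coefficients satisfy $c_{r-1}=-\Sigma(S)c_r$. Hence, for $\alpha\in{\mathbb C}$ and $\beta\in{\mathbb R}$,
\begin{align}
f_S\in V&\iff\Sigma(S)=0&&(|S|=2k+2),\label{v1}\\
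f_S\cdot(\alpha z+\beta+\bar\alpha z^{-1})\in V&\iff\beta=\alpha\Sigma(S)&&(|S|=2k).\label{v2}
\end{align}
Any $2k-1$ vertices are affinely independent, since $V$ contains all polynomials of degree less than $k$. By (\ref{v2}), a set of $2k$ vertices is affinely dependent if and only if its sum is $0$.

\begin{lem}\label{tri}
If $\gcd(k(k+1),n)=1$, then $\partial P$ has a $U$-invariant triangulation $K$ without new vertices.
\end{lem}
\begin{pf}
Faces of dimension at most $2k-3$ are simplices. In a ridge that is not a simplex, all $2k$-subsets have sum $0$, so it has exactly $2k$ vertices. A facet $F$ has at most one such ridge. Indeed, the complements in $F$ of two of them would be distinct sets of the same size $1$ or $2$ with the same sum. This is impossible, because $U$ has no antipodal points.

Faces with $2k$ or $2k+2$ vertices have trivial stabilizers by coprimality. For a face $F$ with $2k+1$ vertices, the last zero of its polynomial lies on the unit circle and equals $-\Sigma(F)$. Thus $\Sigma(F)\neq0$, and again the stabilizer is trivial.

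We can therefore choose equivariantly a vertex in each face that is not a simplex, so that a facet inherits the choice from its non-simplex ridge if it has one. Triangulate each such face by coning from the chosen vertex over the faces that miss it. These triangulations fit together.
\end{pf}

Put $m=(n-1)/2$ and $\Gamma=\{\omega^3,\dots,\omega^{m-3}\}$. Call a union $E\subseteq\Gamma\cup\omega^m\Gamma$ of $k$ disjoint dominoes \emph{good} if
$$\Sigma(E)=-2-\delta\quad\mbox{with}\quad|\delta-n^{-5/2}|\le\tfrac12n^{-5/2}.$$
Let $H=E\cup\{1\}$, and let $\tau$ consist of $1$ and the element with smaller real part from each domino.

\begin{lem}\label{flip}
If $E$ is good, then $(H,\tau)$ is a bistellar flip of $K$.
\end{lem}
\begin{pf}
The polynomial $f_E$ has constant sign on $U\setminus E$. Since $|\Sigma(E)|>2$, the second factor in (\ref{v2}) is positive for $\beta=1$ and $\alpha=1/\Sigma(E)$. So $E$ is a simplex facet of $P$.

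Next let $y\in\tau\setminus\{1\}$. By symmetry assume $y=e^{2i\theta}$ with $0<\theta<\pi/2$. Then $1+y=2\cos\theta\,e^{i\theta}$, where $\sin\theta$ and $\cos\theta$ are $\Omega(1/n)$. As $\delta=o(n^{-2})$, we can write $1+y+\delta=2\cos\gamma\,e^{i\eta}$ with $\gamma,\eta=\theta+o(1/n)$. The points $w=e^{i(\eta-\gamma)}$ and $\tilde y=e^{i(\eta+\gamma)}$ lie within $o(1/n)$ of $1$ and $y$, and
$$w+\tilde y=1+y+\delta.$$
In particular $\re\tilde y>\re y$, so $\tilde y$ lies strictly between $y$ and its partner in the domino. The multiset $S=(H\setminus\{y\})\cup\{w,\tilde y\}$ has sum $0$. Its elements pair off along arcs with no point of $U$ in their interior, so $f_S$ is non-zero and of constant sign on $U\setminus S$. By (\ref{v1}), $H\setminus\{y\}$ is a face. Its sum $-(1+y+\delta)$ is non-zero, so it is a simplex facet.

It remains to show that $\tau$ lies in no proper face of $P$. Let $f\in V$ be non-negative on $U$ and zero on $\tau$. Let $f_0\ge0$ have degree $k+1$ and double zeros on $\tau$, and put $g=f+\varepsilon f_0$ with $\varepsilon>0$. Then $g>0$ on $U\setminus\tau$. For each $y\in\tau$, the open arc between the two neighbors of $y$ contains a positive even number of zeros of $g$. These $k+1$ arcs are disjoint, so each contains exactly two, and there are no others. For $y\ne1$, the second zero has real part at most that of the partner of $y$. The sum of all zeros thus has real part at most $2+\re\Sigma(E)=-\re\delta<0$. Therefore
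$$\varepsilon|c_k(f_0)|=|c_k(g)|\ge\re\delta\cdot|c_{k+1}(g)|\ge\re\delta\cdot2^{-2k-2}\max_{|z|=1}|g(z)|.$$
Letting $\varepsilon\to0$ gives $f=0$.
\end{pf}

\begin{lem}\label{count}
For some $k=\kappa n+O(\sqrt n)$ with $\gcd(k(k+1),n)=1$ there are at least $\varphi^n/n^{O(1)}$ good sets.
\end{lem}
\begin{pf}
We reserve $O(\log n)$ positions for adjusting the sum. For $b\ge2$, the \emph{switch} $(a,b)$ occupies the eight dominoes $\omega^{a+hb}\{1,\omega\}$, $0\le h\le7$. When off, it contributes those with $h\in\{1,2,4,7\}$; when on, it contributes the other four. Turning it on adds $\omega^au_b$ to the sum, where
$$u_b=(1+\omega)(1-\omega^b)(1-\omega^{2b})(1-\omega^{4b}).$$
Let $b$ range over the powers of $2$ with $2\le b\le n/100$. We have $|u_{2b}|\le8|u_b|$ and $|u_2|=O(n^{-3})$. For the largest $b$, $|u_b|$ exceeds an absolute constant $c>0$. Fix an integer $L\ge\max(8,6/c)$.

For each $b$, choose $L$ switches with $a=n/8+O(\log n)$ and $L$ with $a=3n/8+O(\log n)$. They lie in $\Gamma$. All switches can be taken disjoint, since a used position excludes at most $16$ values of $a$. Add their rotations by $\omega^m$. For each $b$ and each primitive eighth root of unity $\zeta$, we now have $L$ switches that add $(\zeta+o(1))u_b$. By rounding coordinates, they approximate any number of modulus at most $L|u_b|$ with error at most $|u_b|$. Going from the largest $b$ to the smallest, we approximate any number of modulus at most $6$ with error $O(n^{-3})$.

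Let $g=O(\log n)$ be the number of switches in $\Gamma$. Choose $j=\kappa m+O(\sqrt n)$ such that $k=2j+8g$ satisfies $\gcd(k(k+1),n)=1$. This is possible. Each of the $\nu$ prime divisors of $n$ excludes two residues of $j$. By inclusion--exclusion, at least $3^{-\nu}\sqrt n-3^\nu$ among $\lceil\sqrt n\,\rceil$ consecutive integers remain, and $3^\nu=n^{o(1)}$.

The free positions in $\Gamma$ form $r=O(\log n)$ intervals, of total length $\ell+r$ with $\ell=m-O(\log n)$. There are $\binom{\ell-j}j$ placements of $j$ dominoes in a row of length $\ell$. Copy such a placement into the intervals from left to right, skipping the last position of an interval when a domino does not fit. This map is at most $2^r$-to-one. By (\ref{stir}) there are at least $\varphi^m/n^{O(1)}$ placements $X$ on the free positions. The sums $\Sigma(X)$ lie in $O(n^2)$ unit squares, so at least $\varphi^m/n^{O(1)}$ of them lie in one square.

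Take any two such placements $X,X'$, and let $Z$ be the contribution of the switches in $\Gamma$ when off. The set $(X\cup Z)\cup\omega^m(X'\cup Z)$ consists of $k$ dominoes. Since $|1+\omega^m|\le\pi/n$, its sum has modulus at most $\sqrt2+\pi/2<3$. A suitable setting of the switches changes the sum to $-2-n^{-5/2}+O(n^{-3})$. Different pairs $(X,X')$ give different good sets.
\end{pf}

\begin{prop}\label{odd}
For odd $n$, $\log s(n)\ge\varphi^n/n^{O(1)}$.
\end{prop}
\begin{pf}
Take $k$ from Lemma~\ref{count} and the sphere $K$ from Lemma~\ref{tri}. Consider the flips of Lemma~\ref{flip} and their rotations. Each set $H$ has a unique element without a neighbor in $H$, so $H$ determines the flip, and different good sets give different orbits of flips.

Say that two distinct flips \emph{conflict} if $|H\cap H'|=2k$ or $\tau=\tau'$. Since $\tau$ and the isolated element determine $H$, a flip conflicts with at most $n^2+n$ others.

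Few flips conflict with their own rotations. For $\omega^t\neq1$, the equality $\tau=\omega^t\tau$ contradicts $\gcd(k+1,n)=1$. If $|H\cap\omega^tH|=2k$, then $H$ consists of full cycles of the rotation $\omega^t$ and one segment of a cycle. There are at most $n/3$ cycles, so this holds for only $O(n^32^{n/3})$ sets $H$.

Discard these orbits. From the rest, greedily choose $\varphi^n/n^{O(1)}$ orbits without any conflict. By Lemma~\ref{ins}, every subfamily of them can be flipped simultaneously. The resulting spheres are $U$-invariant, and they are distinguished by which of the sets $\tau$ are faces.
\end{pf}

\section{Tables of Manifolds}\label{sec:tables}

Tables~\ref{t:join} to~\ref{t:tube} list the balls used in Section~\ref{sec:small}. Semicolons separate different examples, and a dash means that nothing is added. The lists are not claimed to exhaust the respective group actions.

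\begin{table}[ht]\small\centering
\caption{The $18$ five-spheres and the $14$ seven-spheres.}\label{t:join}
\smallskip
\begin{tabular}{ll}\toprule
Labels, $m=5$&01: $ae$,\ \ 02: $cf$,\ \ 03: $de$,\ \ 04: $ba$,\ \ 10: $ah$,\ \ 11: $bd$,\\
&12: $ef$,\ \ 14: $ec$,\ \ 21: $hg$,\ \ 22: $dc$,\ \ 42: $gd$,\ \ 43: $hb$\\\addlinespace
Balls $B$&01;\quad 02;\quad 03;\quad 12;\\
&01,02;\quad 02,03;\quad 03,04;\quad 10,11;\quad 11,12;\quad 14,10;\quad 21,22;\\
&02,03,04;\quad 14,10,11;\quad 10,11,12;\\
&02,01,11;\quad 01,02,42;\quad 02,03,43;\quad 02,01,11,21\\\midrule
Labels, $m=7$&$\alpha_2$: $a_1a_2c_2$,\ \ $\alpha_3$: $a_2a_3c_3$,\ \ $\beta_1$: $b_1c_6c_0$,\ \ $\beta_2$: $b_2c_5c_6$,\\
&$\beta_3$: $b_3c_4c_5$,\ \ $\beta_4$: $b_3c_3c_4$,\ \ $\beta_6$: $b_1c_1c_2$\\\addlinespace
Balls $B$&$\alpha_2$;\quad $\alpha_3$;\quad $\beta_1$;\quad $\beta_2$;\quad $\beta_3$;\\
&$\alpha_2,\beta_1$;\quad $\alpha_2,\beta_2$;\quad $\alpha_3,\beta_2$;\quad $\alpha_3,\beta_3$;\quad $\beta_1,\beta_4$;\quad $\beta_2,\beta_6$;\\
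&$\alpha_2,\beta_1,\beta_4$;\quad $\alpha_3,\beta_2,\beta_6$;\quad $\alpha_3,\beta_3,\beta_6$\\\bottomrule
\end{tabular}
\end{table}

\begin{table}[ht]\small\centering
\caption{The $38$ six-spheres.}\label{t:cross}
\smallskip
\begin{tabular}{llr}\toprule
Labels&\multicolumn{2}{l}{123: $p$,\ \ 124: $s$,\ \ 135: $q$,\ \ 236: $r$,\ \ 125: $rt$,\ \ 235: $sq$,}\\
&\multicolumn{2}{l}{1: $ab$,\ \ 2: $ac$,\ \ 3: $ad$,\ \ 4: $ad$,\ \ 12: $bp$,\ \ 13: $cs$,}\\
&\multicolumn{2}{l}{23: $bt$,\ \ 24: $cq$,\ \ 25: $dq$,\ \ 26: $ds$,\ \ 34: $br$}\\\midrule
First cells&Further cells&Number\\\midrule
123&--&1\\
123,23&--;\ \ 3;\ \ 2;\ \ 235;\ \ 2,235;\ \ 2,25&6\\
123,13&--;\ \ 3;\ \ 1;\ \ 125;\ \ 3,125;\ \ 3,34;\ \ 125,25&7\\
123,13,23&--;\ \ 3&2\\
123,23,236&--;\ \ 13;\ \ 26;\ \ 2;\ \ 3;\ \ 235;\ \ 13,3;\ \ 26,2;\ \ 2,235;\ \ 2,25&10\\
123,23,236,13,135&--;\ \ 3&2\\
124,12&--;\ \ 2;\ \ 125;\ \ 2,125;\ \ 2,25;\ \ 125,25;\ \ 2,125,25&7\\
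124,12,24&--;\ \ 4;\ \ 125&3\\\bottomrule
\end{tabular}
\end{table}

\begin{table}[ht]\small\centering
\caption{The $11$ sphere bundles.}\label{t:tube}
\smallskip
\begin{tabular}{clll}\toprule
$d$&Ball for $\{0,6\}$&Facets at this stage&Ball for $\{0,7\}$\\\midrule
4&12111&1121, 1112, 3111,&--;\ \ 13111;\ \ 11212;\\
&&1311, 1221, 1212&13111,11212\\\addlinespace
4&11211&2111, 1112, 2211,&22111;\\
&&1311, 1131, 1122&22111,11311\\\addlinespace
4&12111,11121&3111, 1311, 1212,&13111;\\
&&2121, 1131, 1113&13111,12121\\\addlinespace
5&--&21111, 12111, 11211,&121111;\ \ 112111;\\
&&11121, 11112&121111,111211\\\bottomrule
\end{tabular}
\end{table}

\clearpage
\end{document}
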